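\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\coh}[1]{|\!|\!|#1|\!|\!|^{\mathrm{coh}}}

\title[Reconstruction from a single estimate]
{Hairer's Reconstruction Theorem\\ from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
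We give a short, self-contained proof of Hairer's Reconstruction Theorem in the
general form due to Caravenna and Zambotti, where coherence is assumed for one
arbitrary test function, with local exponents, and $\gamma$ is any real number.
We expand test functions by repeatedly mollifying the remainder. The resulting
approximations obey one estimate, and the same estimate controls their
increments. Positive, zero and negative $\gamma$ are treated together, with no
moment conditions and no partition of unity.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a distribution $F_x$ is attached to every point $x\in\R^d$. When
can these be glued into one distribution $f$, so that $f-F_x$ has size
$\lambda^\gamma$ at scale $\lambda$ around $x$? Hairer's Reconstruction Theorem
\cite{Hai14} answers this question within regularity structures. Caravenna and
Zambotti \cite[Theorem~5.1]{CZ20} made it a statement about distributions alone.
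They showed that it suffices to have a bound on the differences $F_z-F_y$,
called \emph{coherence}, against the translates and dilates $\varphi^\eps_y$ of
one test function $\varphi$ with $\int\varphi\neq0$.

This note gives a simpler proof of their theorem. Given a test function $\psi$,
mollify it with $\varphi$ at scale $2^{-N}$, mollify \emph{what is left} at scale
$2^{-N-1}$, and continue. This writes $\psi$ as a superposition of the functions
$\varphi_y^\eps$. Letting $F_y$ act on the pieces centered at $y$ defines a
distribution $f_N$, and a geometric series shows that $f_N-F_x$ has the required
size at scale $2^{-N}$. Because the expansion is recursive, $f_{N+1}-f_N$ turns
out to be the function
\begin{equation}\label{eq:idea}
  y\longmapsto (f_{N+1}-F_y)\big(\varphi_y^{2^{-N}}\big),
\end{equation}
\emph{which is the quantity that has just been estimated}. It is therefore
$O(2^{-\gamma N})$, and we can take $f=\lim f_N$ if $\gamma>0$ and $f=f_0$ if
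$\gamma\le0$.

\subsection*{A look at earlier work}

Most proofs of reconstruction rely on a specially chosen kernel: wavelets in
\cite{Hai14}, Littlewood--Paley blocks in \cite{GIP15}, a semigroup in
\cite{OW19}, infinite convolution products in \cite{MW20,FH20}. The proof in
\cite{ST18} mollifies models. The heat kernel argument of \cite{BH25}, see
\cite[Lecture~2, Theorem~3]{Bai25}, is very short, but it proves a different
statement: $\gamma$ is positive, the bounds are global, and both hypothesis and
conclusion are tested against the heat kernel.

For an arbitrary $\varphi$, the simplest proof we know is Zorin-Kranich's
streamlined version \cite{ZK23} of the argument in \cite{CZ20}. These two papers
are the closest to ours. Both first modify $\varphi$, through a Vandermonde
system, so that its moments vanish up to a prescribed order. They then convolve
two dilates of the new function to get a mollifier whose dyadic differences
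factorize, and split each increment of the approximating sequence into two
parts. These parts and an initial term are estimated separately, and one part is
discarded when $\gamma$ is not positive. Since the required order varies with
the compact set, \cite{CZ20} also needs a consistency argument for $\gamma>0$
and a partition of unity for $\gamma\le0$. Here these steps are replaced by
Lemma~\ref{lem:expansion}, the estimate \eqref{eq:key} and the formula
\eqref{eq:idea}.

Correcting a remainder at finer and finer scales is an old idea. It underlies
multilevel interpolation \cite{FI96} and Laplacian pyramids \cite{BA83,RC12}, and
operator products like \eqref{eq:Q} appear in \cite[Proposition~2.1]{Lee19}.
Expansions along the dilates of an arbitrary test function are known as local
reproducing formulas, see Rychkov \cite{Ryc01}. Our $f_N$ is a relative of the
paraproduct in \cite{GIP15}. That homogeneity bounds are not needed was observed
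in \cite{ZK23}, and the uniqueness argument is the usual one, as in \cite{CZ20}.
What we have not found elsewhere is the use of the remainder iteration for
reconstruction, and the formula \eqref{eq:idea} to which it leads. No result of
the papers above is used in the proof.

\subsection*{Outline of the paper}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:statement} states
the theorem. The proof occupies Sections~\ref{sec:expansion}
and~\ref{sec:proof}. Section~\ref{sec:hom} records a by-product.

\section{Notation}\label{sec:notation}

We follow the conventions of \cite{CZ20}. Balls $B(x,R)\subset\R^d$ are closed,
and $\bar K_R:=K+B(0,R)$. The spaces of test functions, of test functions
supported in $K$, and of distributions are $\cD$, $\cD(K)$ and $\cD'$. We put
\[
  \|\psi\|_{C^r}:=\max_{|k|\le r}\|\partial^k\psi\|_\infty,\qquad
  \cB_r:=\{\psi\in\cD(B(0,1)):\ \|\psi\|_{C^r}\le1\},\qquad \eps_n:=2^{-n}.
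\]
A superscript on a test function always denotes a dilation:
\[
  \psi_x^\lambda:=\lambda^{-d}\,\psi\big(\lambda^{-1}(\cdot-x)\big),\qquad
  \psi^\lambda:=\psi_0^\lambda .
\]
Thus $\|\psi_x^\lambda\|_{C^j}\le\lambda^{-d-j}\|\psi\|_{C^j}$ for
$\lambda\le1$. Besides the continuity of distributions, we only need the standard
identity
\begin{equation}\label{eq:conv}
  T(\varphi^\eps*\psi)=\int T(\varphi_y^\eps)\,\psi(y)\dd y,
  \qquad T\in\cD',\quad \varphi,\psi\in\cD .
\end{equation}
We call $\varphi\in\cD$ \emph{normalized} if it is supported in $B(0,\frac14)$
and $\int\varphi=1$.

\section{Coherence and the Reconstruction Theorem}\label{sec:statement}

A \emph{germ} is a family $F=(F_x)_{x\in\R^d}$ in $\cD'$ such that
$x\mapsto F_x(\psi)$ is measurable for each $\psi\in\cD$. Given $\varphi\in\cD$
and exponents $\gamma\in\R$ and $\alpha\le\min\{0,\gamma\}$, we compare $F_z$
with $F_y$ by means of
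\begin{equation}\label{eq:H}
  H^\alpha_\varphi(z,y):=\sup_{\eps\in(0,1]}
  \frac{|(F_z-F_y)(\varphi_y^\eps)|}{\eps^\alpha\,(|z-y|+\eps)^{\gamma-\alpha}}
  \in[0,\infty].
\end{equation}
Lowering $\alpha$ can only decrease this quantity. In this notation,
\cite[Definition~4.3]{CZ20} reads as follows.

\begin{definition}[Coherence]
Let $\varphi\in\cD$ with $\int\varphi\ne0$, and let $\balpha=(\alpha_K)$ be
numbers $\alpha_K\le\min\{0,\gamma\}$ indexed by the compact sets. A germ is
\emph{$(\balpha,\gamma)$-coherent with respect to $\varphi$} if
$H_\varphi^{\alpha_K}$ is bounded on $K\times K$ for every compact $K$. It is
\emph{$\gamma$-coherent} if this holds for some $\balpha$ and some $\varphi$. The
associated semi-norms are
\[
  \coh{F}_{K,\varphi,\alpha,\gamma}
  :=\sup\big\{H^\alpha_\varphi(z,y):\ z,y\in K,\ |z-y|\le2\big\}.
\]
\end{definition}

Set $\omega_\gamma(\lambda):=\lambda^\gamma$ for $\gamma\neq0$, and
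$\omega_0(\lambda):=1+|\log\lambda|$.

\begin{theorem}[Reconstruction Theorem]\label{thm:main}
Fix $\gamma\in\R$. The $\gamma$-coherent germs form a vector space, and there is
a linear map $\cR$ from this space to $\cD'$ with the following property. Let $F$
be $(\balpha,\gamma)$-coherent with respect to $\varphi$, let $K$ be compact, put
$\alpha:=\alpha_{\bar K_2}$, and let $r>-\alpha$ be an integer. Then $f=\cR F$
satisfies
\begin{equation}\label{eq:main}
\begin{gathered}
  |(f-F_x)(\psi_x^\lambda)|\le\mathfrak c_{\alpha,\gamma,r,d,\varphi}\,
  \coh{F}_{\bar K_2,\varphi,\alpha,\gamma}\ \omega_\gamma(\lambda)\\
  \text{for all }\psi\in\cB_r,\ x\in K,\ \lambda\in(0,1],
\end{gathered}
\end{equation}
with the explicit constant \eqref{eq:constant}.

If $\gamma>0$, no other distribution satisfies such bounds. If $\gamma\le0$,
uniqueness fails: adding a bounded measurable function to $f$ only changes the
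factor in front of $\omega_\gamma(\lambda)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~5.1]{CZ20}. There, $r$ must also exceed
$-\beta_{\bar K_2}$, where $(\beta_K)$ are homogeneity bounds for $F$. Moreover,
for $\gamma\le0$, linearity is stated there only for germs with fixed exponents
$\alpha_K=\alpha$ and $\beta_K=\beta$, see Section~\ref{sec:hom}. Our constant
depends on the same parameters as the one in \cite{CZ20}, but its value is
different: it involves $\|\varphi\|_{C^1}$, and we make no attempt to keep it
small.
\end{remark}

\section{Expanding a test function}\label{sec:expansion}

Fix a normalized $\varphi$. For integers $k\ge0$ and $n\ge N\ge0$, define
operators on $\cD$ by
\begin{equation}\label{eq:Q}
  Q_k\psi:=\psi-\varphi^{\eps_k}*\psi,\qquad
  Q_{N,n}:=Q_NQ_{N+1}\cdots Q_{n-1},\qquad Q_{N,N}:=\mathrm{Id}.
\end{equation}
They commute with each other and with derivatives. Each $Q_k$ enlarges supports
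by at most $\eps_k/4$, so \emph{$Q_{N,n}$ enlarges supports by at most
$\eps_{N+1}$}. We put
\[
  a:=\sqrt d\,\|\varphi\|_{L^1}\ge1,\qquad b:=a\,\|\varphi\|_{C^1},\qquad
  C_r:=e^{2b}\,(2^{r+1}a)^r .
\]

\begin{lemma}[Expansion]\label{lem:expansion}
For $\psi\in\cD$, $x\in\R^d$, integers $r\ge1$ and $n\ge N\ge0$, and
$\lambda\in[\eps_{N+1},1]$, we have
\begin{equation}\label{eq:decay}
  \|Q_{N,n}\psi_x^\lambda\|_\infty
  \le C_r\,2^{-r(n-N)}\,\lambda^{-d}\,\|\psi\|_{C^r}.
\end{equation}
Moreover, with convergence in $\cD$,
\begin{equation}\label{eq:expansion}
  \psi=\sum_{n\ge N}\varphi^{\eps_n}*Q_{N,n}\psi .
\end{equation}
\end{lemma}

\begin{proof}
Since $Q_kg(x)=\int\big(g(x)-g(x-\eps_ky)\big)\varphi(y)\dd y$, the mean value
theorem gives
\begin{equation}\label{eq:onestep}
  \|Q_kg\|_{C^j}\le a\,\eps_k\,\|g\|_{C^{j+1}},\qquad g\in\cD,\quad j\ge0.
\end{equation}
In particular $\|Q_k\varphi\|_{L^1}\le b\,\eps_k$, because $Q_k\varphi$ is
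supported in $B(0,\frac12)$, whose volume is at most $1$.

We next show that the products $Q_{N,n}$ are uniformly bounded. Let $m_k$ be the
operator norm of $Q_{N,N+k}$ on $(\cD,\|\cdot\|_\infty)$. It does not depend on
$N$, since $Q_{N,N+k}(g^{\eps_N})=(Q_{0,k}g)^{\eps_N}$. We have $m_0=1$ and
$m_1\le1+\|\varphi\|_{L^1}\le1+b$. For $k\ge1$,
\[
  Q_{0,k+1}g=Q_{1,k+1}(g-\varphi*g)
  =Q_{1,k+1}g-Q_{1,k}\big((Q_k\varphi)*g\big),
\]
so that $m_{k+1}\le m_k+b\,\eps_k\,m_{k-1}$. By induction,
$m_k\le\prod_{i=0}^{k-1}(1+b\,\eps_i)\le e^{2b}$.

Now let $j:=\min\{r,n-N\}$. Apply \eqref{eq:onestep} to the last $j$ factors of
$Q_{N,n}$, and the bound $e^{2b}$ to the product of the others. Since
$\lambda\ge\eps_{N+1}$, we get
\[
  \|Q_{N,n}\psi_x^\lambda\|_\infty
  \le e^{2b}(a\,\eps_{n-j})^j\,\|\psi_x^\lambda\|_{C^j}
  \le e^{2b}\big(a\,2^{j+1-(n-N)}\big)^j\,\lambda^{-d}\,\|\psi\|_{C^r}.
\]
If $j=r$, this is \eqref{eq:decay}. If $j=n-N<r$, it implies \eqref{eq:decay},
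because $(2a)^j\le(a\,2^{r+1-j})^r$.

Finally, $\varphi^{\eps_n}*Q_{N,n}\psi=Q_{N,n}\psi-Q_{N,n+1}\psi$, so the series
\eqref{eq:expansion} telescopes. The remainders $Q_{N,n}\psi$ are supported in a
fixed compact set. They tend to zero with all their derivatives, by
\eqref{eq:decay} applied to the derivatives of $\psi$ with $x=0$ and $\lambda=1$.
\end{proof}

\section{Proof of the Reconstruction Theorem}\label{sec:proof}

Steps 0--4 construct $f$ and prove the bound, for every $\gamma\in\R$. Steps 5
and 6 deal with linearity and uniqueness.

\subsubsection*{Step 0. Setup}

Let $F$ be $(\balpha,\gamma)$-coherent with respect to
$\varphi\in\cD(B(0,R))$. With $\delta:=1/(1+4R)$, the function
$\tilde\varphi:=\varphi^\delta/\int\varphi$ is normalized, and \eqref{eq:H} gives
\begin{equation}\label{eq:normalize}
  H^\alpha_{\tilde\varphi}\le\frac{\delta^\alpha}{|\int\varphi|}\,H^\alpha_\varphi .
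\end{equation}
At the price of this factor, \emph{we assume that $\varphi$ is normalized}.

Below, $\alpha$ is any number with $\alpha\le\min\{0,\gamma\}$ and $r$ is any
integer with $r>-\alpha$. They enter the estimates, which are void when the right
side is infinite. They do not enter the construction.

\subsubsection*{Step 1. Approximating distributions}

By \eqref{eq:expansion} and \eqref{eq:conv}, for all $z\in\R^d$, $N\ge0$ and
$\psi\in\cD$,
\[
  F_z(\psi)=\sum_{n\ge N}\int F_z(\varphi_y^{\eps_n})\,(Q_{N,n}\psi)(y)\dd y .
\]
We define $f_N$ by letting the base point follow $y$:
\begin{equation}\label{eq:fN}
  f_N(\psi):=\sum_{n\ge N}\int F_y(\varphi_y^{\eps_n})\,(Q_{N,n}\psi)(y)\dd y .
\end{equation}
The integrands are measurable, because
$F_y(\varphi_y^\eps)=\lim_{k\to\infty}F_y(\varphi^\eps_{\lfloor ky\rfloor/k})$,
with integer parts taken coordinatewise. The termwise difference of the two
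series is
\begin{equation}\label{eq:difference}
  (f_N-F_z)(\psi)
  =\sum_{n\ge N}\int(F_y-F_z)(\varphi_y^{\eps_n})\,(Q_{N,n}\psi)(y)\dd y .
\end{equation}
To check convergence, take a compact set $K\ni z$, an integer
$s>-\alpha_{\bar K_1}$ and $\psi\in\cD(K)$. Only points $y\in\bar K_1$
contribute. By coherence and \eqref{eq:decay}, the $n$-th integrand in
\eqref{eq:difference} is bounded by
$C\,2^{-n(s+\alpha_{\bar K_1})}\|\psi\|_{C^s}$, with $C$ independent of $n$ and
$\psi$. This is summable. Hence \eqref{eq:fN} converges and defines
$f_N\in\cD'$, and \eqref{eq:difference} holds for all $z$ and $\psi$.

\subsubsection*{Step 2. The estimate}

Everything else will follow from the next bound.

\begin{proposition}[Reconstruction at one scale]\label{prop:key}
Let $N\ge0$, $\lambda\in[\eps_{N+1},\eps_N]$, $x,z\in\R^d$ and
$\psi\in\cD(B(0,1))$. Then
\begin{equation}\label{eq:key}
  |(f_N-F_z)(\psi_x^\lambda)|\le A_\varphi\,\|\psi\|_{C^r}\,
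  \lambda^\alpha(|z-x|+\lambda)^{\gamma-\alpha}
  \sup_{y\in B(x,\lambda+\eps_{N+1})}H^\alpha_\varphi(z,y),
\end{equation}
where $A_\varphi:=4^{d+\gamma-\alpha}\,C_r/(1-2^{-(r+\alpha)})$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:difference} to $\psi_x^\lambda$. The integrals run over
$B(x,\lambda+\eps_{N+1})\subseteq B(x,2\lambda)$, a set of volume at most
$(4\lambda)^d$. Since $\lambda\le\eps_N\le2\lambda$, for $y$ in this set and
$n\ge N$ we have
\[
  |(F_y-F_z)(\varphi_y^{\eps_n})|\le H^\alpha_\varphi(z,y)\;
  2^{-\alpha(n-N)}\lambda^\alpha\,(|z-x|+4\lambda)^{\gamma-\alpha}.
\]
Multiply by \eqref{eq:decay}, integrate, and sum the geometric series
$\sum_{n\ge N}2^{-(r+\alpha)(n-N)}$.
\end{proof}

\subsubsection*{Step 3. Increments}

Separate the first term in \eqref{eq:fN}. Since $Q_{N,n}=Q_{N+1,n}Q_N$ for
$n>N$, the other terms add up to $f_{N+1}(Q_N\psi)$. Thus
\[
  f_N(\psi)=\int F_y(\varphi_y^{\eps_N})\,\psi(y)\dd y
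  +f_{N+1}(\psi)-f_{N+1}(\varphi^{\eps_N}*\psi).
\]
Applying \eqref{eq:conv} to the last term, we see that $f_{N+1}-f_N$ is a
function:
\begin{equation}\label{eq:increment}
  f_{N+1}-f_N=h_N,\qquad h_N(y):=(f_{N+1}-F_y)(\varphi_y^{\eps_N}).
\end{equation}

Fix a compact set $K$ and put
\[
  M_\varphi:=\sup\big\{H^\alpha_\varphi(z,y):\
  z,y\in\bar K_{3/2},\ |z-y|\le\tfrac32\big\}
  \le\coh{F}_{\bar K_2,\varphi,\alpha,\gamma}.
\]
We have $\varphi_y^{\eps_n}=(\varphi^4)_y^{\eps_{n+2}}$, where
$\varphi^4\in\cD(B(0,1))$ and $\|\varphi^4\|_{C^r}\le4^{-d}\|\varphi\|_{C^r}$. So
$h_n(y)$ is bounded by \eqref{eq:key}, with $N=n+1$, $\lambda=\eps_{n+2}$ and both
$x$ and $z$ equal to $y$. The ball in \eqref{eq:key} then has radius at most
$\frac12$, and we obtain
\begin{equation}\label{eq:hn}
  \sup_{\bar K_1}|h_n|\le
  4^{-d}A_\varphi\,\|\varphi\|_{C^r}\,M_\varphi\;\eps_{n+2}^{\,\gamma},
  \qquad n\ge0.
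\end{equation}

\subsubsection*{Step 4. The reconstruction}

Define
\begin{equation}\label{eq:f}
  f:=f_0+\sum_{n\ge0}h_n\quad\text{if }\gamma>0,
  \qquad\qquad f:=f_0\quad\text{if }\gamma\le0 .
\end{equation}
For $\gamma>0$ the series converges uniformly on every compact set $K$, by
\eqref{eq:hn} with $\alpha=\alpha_{\bar K_2}$. Hence $f\in\cD'$ in both cases.

Let $x\in K$, $\psi\in\cB_r$, $\lambda\in(0,1]$, and choose $N\ge0$ with
$\lambda\in[\eps_{N+1},\eps_N]$. Since $\lambda+\eps_{N+1}\le\frac32$, the
estimate \eqref{eq:key} with $z=x$ gives
\[
  |(f_N-F_x)(\psi_x^\lambda)|\le A_\varphi M_\varphi\,\lambda^\gamma .
\]
By \eqref{eq:increment}, $f-f_N$ equals $\sum_{n\ge N}h_n$ if $\gamma>0$, and
$-\sum_{0\le n<N}h_n$ if $\gamma\le0$. The function $\psi_x^\lambda$ is supported
in $\bar K_1$ and $\|\psi_x^\lambda\|_{L^1}\le2^d$. Therefore, by \eqref{eq:hn},
\[
  |(f-f_N)(\psi_x^\lambda)|\le
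  A_\varphi\,\|\varphi\|_{C^r}\,M_\varphi\sum_n\eps_{n+2}^{\,\gamma},
\]
with $n$ in the same range. For $\gamma\ne0$ this sum is geometric, and its
largest term is at most $(\lambda/2)^\gamma$. For $\gamma=0$ it equals
$N\le2|\log\lambda|$. Setting $\kappa_\gamma:=2^{-\gamma}/(1-2^{-|\gamma|})$ for
$\gamma\neq0$ and $\kappa_0:=2$, we conclude that
\begin{equation}\label{eq:result}
  |(f-F_x)(\psi_x^\lambda)|\le
  A_\varphi\big(1+\kappa_\gamma\|\varphi\|_{C^r}\big)\,M_\varphi\;
  \omega_\gamma(\lambda).
\end{equation}
This is a bound of the form \eqref{eq:main}, so existence is proved.

\subsubsection*{Step 5. Linearity}

For fixed $\varphi$, the distribution \eqref{eq:f} is linear in $F$. Different
germs may come with different test functions, so we show that one normalized
$\xi$, fixed once and for all, serves for every germ.

Write $\xi_x^\eps=(\xi^4)_x^\lambda$ with $\lambda=\eps/4$, and choose $N$ with
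$\lambda\in[\eps_{N+1},\eps_N]$. Applying \eqref{eq:key} to both terms of
$F_z-F_x=(f_N-F_x)-(f_N-F_z)$, we get
\begin{equation}\label{eq:change}
  H^\alpha_\xi(z,x)\le2\cdot4^{-\alpha}A_\varphi\,\|\xi\|_{C^r}
  \sup_{y\in B(x,1/2)}\max\big\{H^\alpha_\varphi(x,y),H^\alpha_\varphi(z,y)\big\}.
\end{equation}
Thus every $\gamma$-coherent germ is coherent with respect to $\xi$, with
exponents $\alpha_{\bar K_{1/2}}$. These germs therefore form a vector space: for
a sum, use the smaller of the two exponents.

Let $\cR F$ be the distribution \eqref{eq:f} built from $\xi$. The map $\cR$ is
linear, and $\cR F$ satisfies \eqref{eq:result} with $\xi$ in place of $\varphi$.
By \eqref{eq:change},
\[
  M_\xi\le2\cdot4^{-\alpha}A_\varphi\,\|\xi\|_{C^r}\,
  \coh{F}_{\bar K_2,\varphi,\alpha,\gamma}.
\]
Returning to a general $\varphi$ through \eqref{eq:normalize}, we obtain
\eqref{eq:main} with
\begin{equation}\label{eq:constant}
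  \mathfrak c_{\alpha,\gamma,r,d,\varphi}
  =\frac{2\,(\delta/4)^{\alpha}}{|\int\varphi|}\;A_{\tilde\varphi}\,A_\xi\,
  \|\xi\|_{C^r}\big(1+\kappa_\gamma\|\xi\|_{C^r}\big).
\end{equation}

\subsubsection*{Step 6. Uniqueness}

Let $\gamma>0$, and let $T$ be the difference of two distributions satisfying
\eqref{eq:main} on every compact set, with any constants. Then
$T(\xi_y^{\eps_n})\to0$ locally uniformly in $y$. For $\psi\in\cD$ we have
$\xi^{\eps_n}*\psi\to\psi$ in $\cD$ by \eqref{eq:onestep}, so \eqref{eq:conv}
yields
\[
  T(\psi)=\lim_{n\to\infty}\int T(\xi_y^{\eps_n})\,\psi(y)\dd y=0 .
\]
If $\gamma\le0$, every bounded measurable $g$ satisfies
$|\int g\,\psi_x^\lambda|\le2^d\|g\|_\infty\,\omega_\gamma(\lambda)$ for
$\psi\in\cB_r$ and $\lambda\le1$. This gives the last assertion of
Theorem~\ref{thm:main}. \qed

\section{Homogeneity and negative H\"older spaces}\label{sec:hom}

For $\gamma\le0$, the linearity statement in \cite{CZ20} concerns germs that are
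coherent with a constant exponent $\alpha_K=\alpha$ and have a \emph{global
homogeneity bound} $\beta<\gamma$. The latter means that
$|F_x(\varphi_x^\eps)|\lesssim\eps^\beta$, where $\lesssim$ hides a constant that
is uniform for $\eps\in(0,1]$ and $x$ in compact sets. We check that these germs
form a subspace of the domain of $\cR$. This was not needed above.

Normalizing $\varphi$ preserves both conditions. Take an integer
$r>\max\{-\alpha,-\beta\}$, $\psi\in\cB_r$ and $\lambda\in[\eps_{N+1},\eps_N]$. By
\eqref{eq:fN}, \eqref{eq:decay} and \eqref{eq:key},
\[
  |F_x(\psi_x^\lambda)|\le|f_N(\psi_x^\lambda)|+|(f_N-F_x)(\psi_x^\lambda)|
  \lesssim\sum_{n\ge N}\eps_n^\beta\,2^{-r(n-N)}+\lambda^\gamma
  \lesssim\lambda^\beta .
\]
Together with \eqref{eq:change}, this shows that both conditions can be tested on
the fixed function $\xi$. They are therefore stable under linear combinations.

For a constant germ $F_x=T$ and $\beta\le0$, take $\alpha=0$ and $\gamma=1$. The
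last display then says that a bound $|T(\varphi_x^\eps)|\lesssim\eps^\beta$ for
one $\varphi$ with $\int\varphi\ne0$ extends uniformly to $\cB_r$, for every
integer $r>-\beta$. This is the description of negative H\"older spaces by a
single test function, compare \cite[Theorem~12.4]{CZ20}.

\end{document}
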